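\documentclass{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Circ}{\mathbb{S}^{1}}
\newcommand{\Id}{\mathrm{Id}}

\subjclass[2010]{Primary 37H99; Secondary 37A30, 37C30}
\keywords{Quadratic response, linear response, Markov operator}

\begin{document}
\title[A direct proof of quadratic response]{A direct proof of quadratic
response for random and deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo and Sedro obtained a second order expansion for the stationary
measures of a family of Markov operators by proving, in turn, strong
statistical stability, linear response and quadratic response. We give a
short proof of their theorem which omits the first two stages. It uses three
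of their four spaces and does not use their assumption of convergence to
equilibrium. It also covers an example in which the conclusions of both
omitted stages are false. The applications to additive noise and to expanding
circle maps are recovered.
\end{abstract}

\maketitle

\textbf{When a dynamical system depends on a parameter, so does its
stationary measure, and the first two Taylor coefficients of this dependence
are called the linear and the quadratic response. The usual route to the
second coefficient goes one order at a time: continuity in a strong norm, a
first derivative in a weaker norm, a second derivative in a still weaker one.
We show that under the standard assumptions one can go to the last step at
once. The difference quotients of the stationary measure need only be
bounded in the intermediate norm, and this bound can be read off the fixed
point equation.}

\section{Introduction}

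\noindent\textbf{Linear and quadratic response.} Let $L_\delta$ be the
transfer operators of a family of random or deterministic systems, with
stationary measures $h_\delta$. We are interested in the expansion
\begin{equation}
h_\delta=h_0+\delta R+\tfrac12\delta^2Q+o(\delta^2).  \label{eq:taylor}
\end{equation}
For uniformly hyperbolic systems, formulas for the coefficients go back to
Ruelle \cite{R1,R2}. Galatolo and Sedro \cite[Theorem 7]{GS} proved
\eqref{eq:taylor} for Markov operators on four nested spaces
$B_{ss}\subseteq B_s\subseteq B_w\subseteq B_{ww}$, with mixing and resolvent
assumptions on $L_0$ alone. They applied it to additive noise and to
expanding maps, and it was later used for zero-noise limits in \cite{GM}.

Their proof has three stages. First, a telescopic comparison of $L_\delta^n$
with $L_0^n$, together with convergence to equilibrium from $B_{ss}$ to
$B_s$, shows that $h_\delta\to h_0$ in $B_s$. This gives a linear response
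theorem, $(h_\delta-h_0)/\delta\to R$ in $B_w$. That theorem in turn gives
\eqref{eq:taylor} in $B_{ww}$.

\medskip
\noindent\textbf{Other approaches to higher order response.} For Markov
chains perturbed in a single norm, Taylor series are obtained by iterating
the identity
\begin{equation}
h_\delta-h_0=(\Id-L_0)^{-1}(L_\delta-L_0)h_\delta ;  \label{eq:classical}
\end{equation}
see Schweitzer \cite{Sch} and Heidergott and Hordijk \cite{HH}. When the
perturbation loses regularity, several norms are needed. The theory of
Gou\"ezel and Liverani \cite[Section 8]{GL}, adapted to cocycles in
\cite{CN}, requires Lasota--Yorke inequalities for the whole family. Truquet
\cite[Theorem 1]{T} assumes uniform contraction for the whole family, proves
continuity of $h_\delta$ in the strongest norm, and then descends the scale of
spaces by induction. Sedro \cite{Se} makes such a descent for nonlinear fixed
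point problems, taking the continuity as a hypothesis. These results reach
every order, but none of them supplies a shortcut under the assumptions of
\cite{GS}.

\medskip
\noindent\textbf{The present paper.} We remove the first two stages of the
proof in \cite{GS}. Their purpose there is to allow a passage to the limit in
$\dot Lv_\delta$, where $v_\delta=(h_\delta-h_0)/\delta$ and
$\dot L:B_w\to B_{ww}$ is the derivative of $L_\delta$. By assumption,
however, $\dot L$ is the limit, uniformly on balls of $B_w$, of the operators
$(L_\eta-L_0)/\eta$, and each of these is continuous on $B_{ww}$. Hence
\emph{on balls of $B_w$ the operator $\dot L$ is continuous for the norm of
$B_{ww}$}. So it suffices that $v_\delta$ be bounded in $B_w$ and converge in
$B_{ww}$, and both facts come directly from \eqref{eq:classical}.

The closest earlier argument we know is the first order one of Hairer and
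Majda \cite[Section 2]{HM}. They also derive a Lipschitz bound from
\eqref{eq:classical}, and then combine a weak convergence with an a priori
bound by approximating a test function. Inequalities like
\eqref{eq:relative} below are familiar from the theory of relatively bounded
operators \cite[Chapter IV]{K}. What appears to be new is the observation
that the assumptions of \cite{GS} already contain such an inequality, and
that it replaces both strong stability and the linear response theorem.

\medskip
\noindent\textbf{Plan of the paper and main results.} Section \ref{sec:quad}
contains the main theorem and its complete proof, which uses no other result.
The remaining sections are complements. Section \ref{sec:lin} returns to the
two omitted stages and shows that their conclusions can fail under our
assumptions. Sections \ref{sec:noise} and \ref{sec:maps} treat the two
classes of examples in \cite{GS}.

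\section{The second derivative, quadratic response}\label{sec:quad}

Let $X$ be a compact metric space, and let $B_s\subseteq B_w\subseteq B_{ww}$
be normed spaces of signed Borel measures on $X$ with
$\|\cdot\|_{ww}\le\|\cdot\|_w\le\|\cdot\|_s$. Put
$V_i=\{\mu\in B_i:\mu(X)=0\}$, and write $\|\cdot\|_{i\to j}$ for the norm of
operators from $B_i$ to $B_j$. Let $L_\delta$, $0\le\delta<\bar\delta$, be
Markov operators, that is, linear operators preserving positivity and total
mass. Each is assumed to be bounded on each of the spaces, with no uniformity
in $\delta$. For $\delta>0$ set
\[
A_\delta=\frac{L_\delta-L_0}{\delta}.
\]
Unless stated otherwise, limits are taken as $\delta\to0$.

\begin{theorem}[Quadratic response]\label{thm:quad}
Assume the following.
\begin{itemize}
\item[(H1)] There are probability measures $h_\delta\in B_s$ with
$L_\delta h_\delta=h_\delta$ and $\|h_\delta\|_s\le M$ for all $\delta$.

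\item[(H2)] The operator $\Id-L_0:V_w\to V_w$ has a bounded inverse $G$.

\item[(H3)] $\|A_\delta\|_{s\to w}\le K$ for all $\delta>0$.

\item[(QR1)] There is a bounded operator $\dot L:B_w\to V_{ww}$ such that
$\dot Lh_0\in V_w$ and $\|A_\delta-\dot L\|_{w\to ww}\to0$.

\item[(QR2)] The quotient $(A_\delta h_0-\dot Lh_0)/\delta$ converges in
$V_{ww}$ to a limit $\ddot Lh_0$.

\item[(QR3)] $G$ extends to a bounded operator on $V_{ww}$, also denoted by
$G$.
\end{itemize}
Then, with $R=G\dot Lh_0$,
\begin{equation}
\left\|\frac{h_\delta-h_0-\delta R}{\delta^2}
-G\big[\ddot Lh_0+\dot LR\big]\right\|_{ww}\longrightarrow0 .
\label{eq:quad}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:GS}
Theorem 7 of \cite{GS} has the same conclusion. Besides (QR1)--(QR3), it
assumes that the $L_\delta$ are bounded on a fourth space
$B_{ss}\subseteq B_s$ with $\|\cdot\|_s\le\|\cdot\|_{ss}$, and that:
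\begin{itemize}
\item[(LR1)] there are fixed probability measures $h_\delta$ with
$\|h_\delta\|_{ss}\le M$;

\item[(LR2)] $\|L_0^ng\|_s\le a_n\|g\|_{ss}$ for $g\in V_{ss}$, where
$a_n\to0$ as $n\to\infty$;

\item[(LR3)] $(\Id-L_0)^{-1}=\sum_{n\ge0}L_0^n$ is bounded on $V_w$;

\item[(LR4)] $\|A_\delta\|_{s\to w}\le K$, $\|A_\delta\|_{ss\to s}\le K$, and
$A_\delta h_0\to\dot Lh_0$ in $V_w$.
\end{itemize}
Here (LR1) gives (H1), (LR3) gives (H2), and (LR4) gives (H3) and
$\dot Lh_0\in V_w$. Thus Theorem \ref{thm:quad} contains their theorem. We do
not use the space $B_{ss}$, assumption (LR2), the second bound in (LR4), or
the limit in (LR4).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Let $v_\delta=(h_\delta-h_0)/\delta\in V_w$. The fixed point equations give
$(\Id-L_0)v_\delta=A_\delta h_\delta$, so
\begin{equation}
v_\delta=GA_\delta h_\delta ,  \label{eq:v}
\end{equation}
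and $v_\delta$ is bounded in $B_w$ by (H1)--(H3). Substitute
$h_\delta=h_0+\delta v_\delta$ in \eqref{eq:v}. By this boundedness and
(QR1)--(QR3), we have in $B_{ww}$
\begin{equation}
\frac{v_\delta-R}{\delta}
=G\left[\frac{A_\delta h_0-\dot Lh_0}{\delta}+A_\delta v_\delta\right]
=G\big[\ddot Lh_0+\dot Lv_\delta\big]+o(1).  \label{eq:second}
\end{equation}
The right side stays bounded in $B_{ww}$, so $\|v_\delta-R\|_{ww}\to0$. For
every $\eta\in(0,\bar\delta)$,
\begin{equation}
\|\dot L(v_\delta-R)\|_{ww}\le
\|\dot L-A_\eta\|_{w\to ww}\|v_\delta-R\|_w
+\|A_\eta\|_{ww\to ww}\|v_\delta-R\|_{ww}.  \label{eq:relative}
\end{equation}
Letting $\delta\to0$ and then $\eta\to0$ gives $\dot Lv_\delta\to\dot LR$ in
$B_{ww}$. Now \eqref{eq:second} is \eqref{eq:quad}.
\end{proof}

\section{The first derivative, linear response}\label{sec:lin}

The proof above gives linear response in $B_{ww}$. The extra assumptions of
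\cite{GS} improve this to $B_w$. For completeness we include their result,
with their argument in condensed form.

\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{thm:lin}
Under \textup{(LR1)--(LR4)}, $h_\delta\to h_0$ in $B_s$ and
$(h_\delta-h_0)/\delta\to R$ in $B_w$.
\end{theorem}

\begin{proof}
The difference $u_\delta=h_\delta-h_0$ satisfies
$u_\delta=L_0u_\delta+\delta A_\delta h_\delta$. Hence, for every $n$,
\[
u_\delta=L_0^nu_\delta+\delta\sum_{k<n}L_0^kA_\delta h_\delta .
\]
Since $\|A_\delta h_\delta\|_s\le KM$, this gives
$\limsup\|u_\delta\|_s\le2Ma_n$, so $\|u_\delta\|_s\to0$. By \eqref{eq:v} and
(LR4), $v_\delta=G(A_\delta h_0+A_\delta u_\delta)\to G\dot Lh_0$ in $B_w$.
\end{proof}

\begin{remark}\label{rem:variants}
In \cite[Theorem 7]{GS} the operators on the four spaces are introduced by
reference to the bounded Markov operators of \cite[Theorem 1]{GS}. We have
therefore taken them to be bounded on $B_{ww}$, as they are in all the
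applications there. This is used only in \eqref{eq:relative}. If one prefers
to drop it and keep (LR1)--(LR4), Theorem \ref{thm:lin} takes the place of
\eqref{eq:relative}. In that case the first equality in \eqref{eq:second}
shows that the norm convergence in (QR1) can also be relaxed: it is enough
that $\|A_\delta\|_{w\to ww}$ be bounded and $A_\delta R\to\dot LR$ in
$B_{ww}$.
\end{remark}

The next example shows that the two omitted stages are not implicit in the
proof of Theorem \ref{thm:quad}.

\begin{proposition}\label{prop:example}
There is a family satisfying the assumptions of Theorem \ref{thm:quad}, and
all those of \cite[Theorem 7]{GS} except \textup{(LR2)}, for which both
conclusions of Theorem \ref{thm:lin} are false.
\end{proposition}

\begin{proof}
Let $X$ be the one-point compactification of the discrete set
$\{(n,j)\in\mathbb Z^2:0\le j\le n\}$, with added point $*$. Write $e_x$ for
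the Dirac mass at $x$ and $\mu_{n,j}=\mu(\{(n,j)\})$. Define Banach spaces of
measures by the norms
$\|\mu\|_i=|\mu(X)|+\sum_{n,j}\omega_i(n,j)|\mu_{n,j}|$, where
\[
\omega_{ss}=\omega_s=2^{4n+j},\qquad\omega_w=2^{4n-j},\qquad
\omega_{ww}=2^{n-j}.
\]
Let $T_0(n,j)=(n,j+1)$ for $j<n$, and $T_0(n,n)=T_0(*)=*$. Its pushforward
$L_0$ has norm at most $2$ on each $B_i$, and at most $1/2$ on $V_w$ and
$V_{ww}$. This gives (LR3) and (QR3).

For $0<\delta<1$ choose $n$ with $2^{-n-1}<\delta\le2^{-n}$. Let $T_\delta$
agree with $T_0$ except that $T_\delta(n,n)=(n,0)$, and let $L_\delta$ be its
pushforward. Then $(L_\delta-L_0)\mu=\mu_{n,n}(e_{n,0}-e_*)$, so $L_\delta$
is bounded on each space, and
\[
\|L_\delta-L_0\|_{ss\to s}=\|L_\delta-L_0\|_{s\to w}=2^{-n}<2\delta,\qquad
\|L_\delta-L_0\|_{w\to ww}=4^{-n}<4\delta^2 .
\]
Thus (LR4), (QR1) and (QR2) hold with $h_0=e_*$, $\dot L=0$ and
$\ddot Lh_0=0$. In particular $R=0$. The probability measures
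\[
h_\delta=e_*+\delta\,2^{-4n}\sum_{j=0}^n(e_{n,j}-e_*)
\]
are fixed by $L_\delta$, and
$\|h_\delta-h_0\|_s=\delta(2^{n+1}-1)\in[\frac12,2]$. So (LR1) holds, but
$h_\delta\not\to h_0$ in $B_s$. Finally $\|h_\delta-h_0\|_w\ge\delta$, so
$v_\delta\not\to R$ in $B_w$.
\end{proof}

\section{Quadratic response in systems with additive noise}\label{sec:noise}

Let $\rho$ be a smooth, strictly positive probability density on
$\Circ=\mathbb R/\mathbb Z$, for instance a periodized Gaussian. Let
$T_\delta$ be measurable maps of $\Circ$ with
$T_\delta=T_0+\delta a+\delta^2b+o(\delta^2)$ uniformly, where $a$ and $b$
are bounded and measurable. Adding independent noise of density $\rho$ at
each step gives the transfer operator
\[
L_\delta f(x)=\int\rho(x-T_\delta y)f(y)\,dy .
\]
This includes the systems with Gaussian noise of \cite[Section 5]{GS}, among
them the Arnold maps. As remarked there, all the spaces can be taken equal.

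\begin{theorem}
Each $L_\delta$ has a unique stationary density $h_\delta$. For every $k\ge0$,
\eqref{eq:quad} holds in $C^k(\Circ)$, with
\begin{align*}
\dot Lf(x)&=-\int\rho'(x-T_0y)\,a(y)f(y)\,dy,\\
\ddot Lf(x)&=\int\Big[\tfrac12\rho''(x-T_0y)\,a(y)^2
-\rho'(x-T_0y)\,b(y)\Big]f(y)\,dy .
\end{align*}
\end{theorem}

\begin{proof}
Take $B_s=B_w=B_{ww}=C^k$ and $c=\min\rho>0$. If $g$ has zero mean, we may
replace $\rho$ by $\rho-c$ in $L_\delta g$, which gives
$\|L_\delta g\|_{L^1}\le(1-c)\|g\|_{L^1}$. The contraction principle, applied
to the set of probability densities, yields $h_\delta$. The bound
$\|L_\delta f\|_{C^k}\le\|\rho\|_{C^k}\|f\|_{L^1}$ gives (H1). Together with
the contraction, it also shows that $\sum_nL_0^n$ converges in operator norm
on zero mean $C^k$ functions, which gives (H2) and (QR3). Taylor's formula
for the smooth map $t\mapsto\rho(\cdot-t)\in C^k$ gives
$L_\delta=L_0+\delta\dot L+\delta^2\ddot L+o(\delta^2)$ in the norm of
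operators $L^1\to C^k$. Hence (H3), (QR1) and (QR2) hold for small $\delta$.
\end{proof}

\section{Quadratic response for expanding maps}\label{sec:maps}

Let $T_0$ be a $C^5$ map of $\Circ$ with $\min|T_0'|>1$, and let
$S\in C^5(\Circ,\mathbb R)$. For small $\delta$ put $D_\delta=\Id+\delta S$
and $T_\delta=D_\delta\circ T_0$. The transfer operator of $T_\delta$ is
$L_\delta=P_\delta L_0$, where
$P_\delta f=(f/D_\delta')\circ D_\delta^{-1}$.

In this section only, we use the following classical consequences of the
Lasota--Yorke inequalities, whose constants are uniform for small $\delta$
(see \cite{G} and \cite[Section 6.1]{GS}). For $1\le k\le4$, each $L_\delta$
is bounded on $W^{k,1}$, and $L_0^n$ tends to zero exponentially in operator
norm on the zero mean functions of $W^{k,1}$. Each $T_\delta$ has a unique
invariant density $h_\delta$, and these densities are bounded in $W^{4,1}$.

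\begin{theorem}
With $R=-G[(Sh_0)']$, one has in $W^{1,1}(\Circ)$
\[
h_\delta=h_0+\delta R
+\delta^2\,G\Big[\tfrac12(S^2h_0)''-(S\,L_0R)'\Big]+o(\delta^2).
\]
\end{theorem}

\begin{proof}
Take $B_s=W^{4,1}$, $B_w=W^{3,1}$ and $B_{ww}=W^{1,1}$. The facts just
recalled give (H1), (H2) and (QR3). For $k\le4$, the chain rule shows that
the $P_\delta$ are uniformly bounded on $W^{k,1}$, and that
$\delta\mapsto P_\delta f\in W^{k,1}$ is continuous for smooth $f$. By
density it is continuous for all $f\in W^{k,1}$. For such $f$ and
$1\le m\le k$ we have, in $W^{k-m,1}$,
\[
P_\delta f=\sum_{j<m}\frac{(-\delta)^j}{j!}(S^jf)^{(j)}
+(-\delta)^m\int_0^1\frac{(1-t)^{m-1}}{(m-1)!}
\big(P_{t\delta}(S^mf)\big)^{(m)}\,dt .
\]
To check this, take a smooth $\varphi$, apply Taylor's formula in $\delta$ to
$\int\varphi\,P_\delta f=\int\varphi(x+\delta S(x))f(x)\,dx$, and integrate
by parts. The case $(k,m)=(4,1)$ gives (H3). The case $(k,m)=(3,2)$ gives
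$\|A_\delta-\dot L\|_{w\to ww}=O(\delta)$ for $\dot Lf=-(S\,L_0f)'$. Since
$\dot Lh_0=-(Sh_0)'\in V_w$, this is (QR1). The same case with $f=h_0$ gives
(QR2), with $\ddot Lh_0=\frac12(S^2h_0)''$.
\end{proof}

\subsection{Application: the doubling map}

Let $T_0x=2x$ and $S(x)=\sin2\pi x$. Then $h_0=1$, and $L_0$ sends
$\cos4\pi x$ to $\cos2\pi x$ and $\cos2\pi x$ to $0$. Hence
$R=-2\pi\cos2\pi x$, $L_0R=0$ and $\frac12(S^2)''=4\pi^2\cos4\pi x$. We
recover the expansion of \cite[Section 6.3]{GS}:
\[
h_\delta(x)=1-2\pi\delta\cos2\pi x
+4\pi^2\delta^2(\cos4\pi x+\cos2\pi x)+o(\delta^2).
\]

\begin{remark}
In \cite{GS} this example is treated with $B_w=W^{2,1}$ and
$B_{ww}=W^{1,1}$. For that pair the norm convergence in (QR1) fails. Indeed,
$f_n=n^{-2}\cos4\pi nx$ is bounded in $W^{2,1}$ and tends to $0$ in
$W^{1,1}$, so the estimate in \eqref{eq:relative} would force
$\dot Lf_n\to0$ in $W^{1,1}$, whereas
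$(\dot Lf_n)'=4\pi^2S\cos2\pi nx+O(1/n)$. The conclusion in \cite{GS} is
unaffected, because the estimates proved there give the weaker condition of
Remark \ref{rem:variants}. In our proof, the derivative saved by dropping
$B_{ss}$ is placed between $B_w$ and $B_{ww}$. So (QR1) holds as stated, with
the same outer spaces $W^{4,1}$ and $W^{1,1}$.
\end{remark}

\end{document}
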